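\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\hscal}{\widehat{\scal}}
\newcommand{\Mbar}{\overline M}
\newcommand{\gbar}{\overline g}
\newcommand{\Lbar}{\overline L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[Prescribed scalar curvature without decay]{Prescribed non positive scalar curvature on asymptotically hyperbolic manifolds without decay at infinity}
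\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a non positive function on an asymptotically hyperbolic manifold to be the scalar curvature of a complete conformal metric. The function need not have a limit at infinity and its zero set is arbitrary. It may grow like $b(r)$, for any doubling function $b$ with $\int^\infty b^{-1/2}=\infty$. This range is exact: if the integral converges, the corresponding set of scalar curvatures on hyperbolic space is not even Borel. We also find the closed zero sets for which the Yamabe criterion of Gicquaud remains valid, and we treat the Lichnerowicz equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a Riemannian manifold with scalar curvature $\scal$, and set $N=2n/(n-2)$. The conformal metric $\phi^{N-2}g$ has scalar curvature $\hscal$ exactly when the positive function $\phi$ solves
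\begin{equation}\label{eqPSC}
-\frac{4(n-1)}{n-2}\Delta\phi+\scal\,\phi=\hscal\,\phi^{N-1}.
\end{equation}
Building on \cite{Rauzy,DiltsMaxwell}, Gicquaud \cite[Theorem 4.1]{Gicquaud} studied this equation for $\hscal\leq0$ on an asymptotically hyperbolic manifold with defining function $\rho$. He assumed that $\hscal-\scal$ decays like $\rho^\delta$ in local $L^p$ norm, with $0<\delta<n$ and $p>\max\{2,n/2\}$. He proved that there is a solution with $\phi-1$ decaying at the same rate if and only if the zero set $\cZ$ of $\hscal$ has positive local Yamabe invariant $\cY_g(\cZ)$, and that this solution is unique.

Our purpose is to drop the decay assumption and to decide which functions $\hscal\leq0$ are scalar curvatures of \emph{complete} conformal metrics. Let $r$ be the distance to a base point and let $b$ be a non-decreasing doubling function. The answer for $|\hscal|\lesssim b(r)$ is a dichotomy.

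If $\int^\infty b^{-1/2}=\infty$, which allows bounded and quadratically growing functions, a complete solution exists if and only if
\[
\int_M\frac{(\scal_h)_-^{(n+2)/4}}{|\hscal|^{(n-2)/4}}\,d\mu^h<\infty
\]
for some conformal metric $h$ that collapses the boundary at infinity (Theorem \ref{thmA}). This condition implies $\cY_g(\cZ)>0$. It reduces to $\cY_g(\cZ)>0$ in a class larger than that of \cite{Gicquaud} (Corollary \ref{corB}), but it is not a condition on $\cZ$ alone. A closed set is such that all bounded smooth $\hscal\leq0$ vanishing exactly on it can be prescribed if and only if it has positive Yamabe invariant and compact components (Theorem \ref{thmC}).

If $\int^\infty b^{-1/2}<\infty$, the smooth functions in this growth class that can be prescribed on $\bH^n$ form a complete analytic set (Theorem \ref{thmD}). No Borel criterion can then describe them. This rules out tests made of countably many conditions on eigenvalues, integrals or series that are Borel functions of $\hscal$.

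Complete metrics were constructed in \cite{AvilesMcOwen} for $\hscal$ pinched between negative constants near infinity, and in \cite{RRV} on $\bH^n$ for $-Cr^2\leq\hscal<0$ near infinity. Further existence, non-existence and uniqueness results are in \cite{ACF,Jin,Kato,LTY,BMR,HoggNguyen}. We know of no earlier necessary and sufficient condition that allows an arbitrary zero set at infinity. Functions that change sign are not considered here.

Several of our tools are borrowed. The comparison principle rests on Yau's $L^2$ Liouville argument \cite{Yau}; finite volume is played against completeness in a similar way in \cite{KatoNayatani}. Dual integrals like the one above go back to Baras and Pierre \cite{BarasPierre}, and the convexity argument for uniqueness is that of Marcus and V\'eron \cite{MarcusVeron}. The two halves of Theorem \ref{thmC} are close to Lair's condition for large solutions \cite{Lair} and to the propagation of singularities found by Marcus and Shishkov \cite{MarcusShishkov}.

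Section \ref{secPrelim} sets up the notation and the local estimates, and Section \ref{secYamabe} discusses the local Yamabe invariant. The criterion is proven in Section \ref{secMain} and the optimality of its range in Section \ref{secBorel}. Section \ref{secLich} applies it to the Lichnerowicz equation of general relativity.

\section{Asymptotically hyperbolic manifolds and local estimates}\label{secPrelim}

Let $\Mbar$ be a compact connected manifold with non-empty boundary and interior $M$, and let $\rho:\Mbar\to[0,1/2]$ be a smooth defining function for $\partial M$. We assume that $\gbar=\rho^2g$ extends to a $C^2$ metric on $\Mbar$ with $|d\rho|_{\gbar}=1$ on $\partial M$. Then $g$ is complete, $\scal\to-n(n-1)$ at infinity, and $1+r$ is comparable to $|\log\rho|$. Moreover, $M$ has a uniformly locally finite cover by charts of fixed size in which $g$ has uniform $C^2$ bounds \cite[Chapter 2]{Lee}.

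Fix $p\in(n/2,\infty)$. As in \cite{Gicquaud}, $X^{0,p}_\delta$ denotes the space of functions $u$ with $\sup_x\rho(x)^{-\delta}\|u\|_{L^p(B_1(x))}<\infty$. Balls, norms and integrals refer to $g$ unless stated otherwise.

\medskip\noindent\textsc{Notation:} We set
\[
\kappa=\frac{4(n-1)}{n-2},\quad q=N-1,\quad q'=\frac q{q-1}=\frac{n+2}4,\quad L=-\kappa\Delta+\scal,\quad\omega=\rho^{\frac{n-2}2}.
\]
If $\Lbar$ is the corresponding operator for $\gbar$, then
\begin{equation}\label{eqCov}
L(\omega u)=\omega\rho^2\Lbar u.
\end{equation}
We write $f=-\hscal$ and always assume $0\leq f\in L^p_\loc$, so \eqref{eqPSC} reads $L\phi+f\phi^q=0$. A \emph{subsolution} is a non-negative $v\in W^{1,2}_\loc\cap L^\infty_\loc$ with $Lv+fv^q\leq0$ weakly. A \emph{supersolution} is a positive continuous $w\in W^{1,2}_\loc$ with $Lw+fw^q\geq0$ weakly. \emph{Solutions} are positive and lie in $W^{2,p}_\loc$. A positive continuous function $w$ is \emph{complete} if every divergent path has infinite length for $w^{N-2}g$. Finally,
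\[
\cS=\{v\text{ subsolution on }M:\ v/\omega\text{ is bounded}\}.
\]

We use the following standard facts, see \cite[Chapters 8 and 9]{GT} and \cite[Chapter 4]{HanLin}.
\begin{itemize}
\item[(E1)] If $v\geq0$ and $Lv\leq0$ on $B_1(x)$, then for every $s>0$,
\[
\sup_{B_{1/2}(x)}v+\|dv\|_{L^2(B_{1/2}(x))}\leq C_s\|v\|_{L^s(B_1(x))}.
\]
\item[(E2)] Let $K$ be a compact subset of a connected open set $D$. If $w\geq0$ and $(-\kappa\Delta+\Lambda)w\geq0$ on $D$, then $\|w\|_{L^1(K)}\leq C\inf_Kw$. Non-negative solutions of $Lu+Vu=0$ with $V\in L^p$ satisfy the Harnack inequality.
\item[(E3)] The maximum of two subsolutions is a subsolution. So is the function obtained by replacing a subsolution, on a smooth bounded domain, by a larger one with the same trace.
\item[(E4)] Let $0\leq F\in L^p_\loc$. Between ordered continuous sub- and supersolutions of $Lu+fu^q=F$ on a smooth bounded domain there is a solution, which has the boundary values of the subsolution. The same holds for $Lu+fu^q=Fu^{-N-1}$ if the subsolution is positive. By exhaustion, ordered pairs on $M$ also enclose a solution.
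\end{itemize}

\begin{lemma}[Comparison]\label{lmComp}
Let $v$ be a subsolution and $w$ a supersolution on an open set $\Omega$. Then $v\leq w$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega\Subset M$ and, for every $\epsilon>0$, $v\leq(1+\epsilon)w$ near $\partial\Omega$;
\item[(b)] $\Omega=M$, $v\in\cS$ and $w$ is complete.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=(v/w-1-\epsilon)_+$ and let $\eta$ be Lipschitz with compact support in $\Omega$. Test the inequality for $v$ against $w\eta^2k$, the one for $w$ against $v\eta^2k$, and subtract:
\[
\kappa\int w^2\langle dk,d(\eta^2k)\rangle\leq-\int fvw\,(v^{q-1}-w^{q-1})\eta^2k\leq0.
\]
Hence $\int w^2\eta^2|dk|^2\leq4\int w^2k^2|d\eta|^2$. In case (a), $k$ has compact support, and taking $\eta=1$ on it gives $k=0$.

In case (b), completeness provides cutoffs $\eta_R\to1$ with $|d\eta_R|^2\leq R^{-2}w^{N-2}$. The right-hand side is then at most
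\[
4R^{-2}\int_{\{v>w\}}w^{N-2}v^2\leq4R^{-2}\int_Mv^N,
\]
and the last integral is finite because $\int_M\omega^N=\vol_{\gbar}(M)$. So $k$ is constant. If $k>0$, then $w\leq C\omega$, so $w^{N-2}g\leq C'\gbar$ is incomplete. Thus $k=0$. In both cases we let $\epsilon\to0$.
\end{proof}

Comparing with multiples of $(R^2-|y|^2)^{-(n-2)/2}$ in the uniform charts gives the Keller--Osserman estimate. If $R\leq1$ and $v$ is a subsolution on $B_R(x)$, where $f\geq\beta>0$, then
\begin{equation}\label{eqKO}
v^{q-1}\leq\frac C{\beta R^2}\quad\text{on }B_{R/2}(x).
\end{equation}
Where $f$ is small, on the other hand, large values propagate.

\begin{lemma}\label{lmProp}
Let $K_1,K_2$ be compact subsets of a connected open set $D$, with $\vol(K_1)>0$. There is $c=c(D,K_1,K_2)\in(0,1)$ such that, whenever $\Lambda>0$ and $f\leq\Lambda^{1-q}$ on $D$, every supersolution $w$ on $D$ satisfies
\[
\inf_{K_2}w\geq c\min\{\inf_{K_1}w,\Lambda\}.
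\]
\end{lemma}

\begin{proof}
We have $fw^q\leq w$ on the open set $\{w<\Lambda\}$. So $\min\{w,\Lambda\}$ is a supersolution of the linear operator $-\kappa\Delta+1+\sup|\scal|$. Apply (E2) with $K=K_1\cup K_2$.
\end{proof}

The next lemma lets us absorb rough coefficients into barriers.

\begin{lemma}\label{lmCorr}
For every $0\leq F\in L^p_\loc$ there is $0\leq z\in W^{2,p}_\loc$ with
\[
z(x)+|Lz-F|(x)\leq C_0\|F\|_{L^p(B_1(x))}\quad\text{a.e.},
\]
where $C_0$ depends only on $(M,g)$ and $p$.
\end{lemma}

\begin{proof}
Cover $M$ by coordinate balls $B_i$ of a fixed small size, such that the balls $4B_i$ have bounded overlap and diameter less than $1$. Write $F=\sum F_i$ with $F_i\geq0$ vanishing outside $B_i$. Solve $-\kappa\Delta z_i=F_i$ on $4B_i$ with zero boundary values. Then $0\leq z_i\leq C\|F_i\|_{L^p}$. Since $z_i$ is harmonic outside $\overline B_i$, also $|dz_i|\leq C\|F_i\|_{L^p}$ on $3B_i\setminus2B_i$. Set $z=\sum\chi_iz_i$, where the $\chi_i$ are uniform cutoffs equal to $1$ on $2B_i$ and supported in $3B_i$.
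\end{proof}

\section{The local Yamabe invariant}\label{secYamabe}

Let $\cZ=\{f=0\}$ and let $\cF(\cZ)$ be the space of $u\in W^{1,2}(M)$ vanishing a.e.\ outside $\cZ$. Following \cite{DiltsMaxwell,Gicquaud}, set
\[
G_g(u)=\int_M\bigl(\kappa|du|^2+\scal\,u^2\bigr),\qquad
\cY_g(\cZ)=\inf_{u\in\cF(\cZ)\setminus\{0\}}\frac{G_g(u)}{\|u\|^2_{L^N}},
\]
with $\inf\emptyset=+\infty$.

\begin{proposition}\label{propYamabe}
\textup{(a)} If $f\not\equiv0$ and \eqref{eqPSC} has a solution, then $\cY_g(\cZ)>0$.

\textup{(b)} If $\cY_g(\cZ)>0$, there are $\Lambda_0>0$ and $w_0\in W^{2,p}_\loc$ such that $w_0/\omega$ lies between two positive constants and
\begin{equation}\label{eqW0}
Lw_0+\Lambda_0\rho^2\min\{f,1\}\,w_0=\omega^q.
\end{equation}
In particular, all large multiples of $w_0$ are supersolutions.
\end{proposition}

\begin{proof}
By Hardy's inequality, $u\mapsto u/\omega$ is an isomorphism from $W^{1,2}(M,g)$ onto $H^1_0(\Mbar,\gbar)$. It carries $G_g$ to $G_{\gbar}$ and preserves the $L^N$ norm. Suppose that $G_g>0$ on $\cF(\cZ)\setminus\{0\}$. We claim that, for some $\Lambda_0$,
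\begin{equation}\label{eqCoercive}
G_{\gbar}(u)+\Lambda_0\int\min\{f,1\}u^2\,d\mu^{\gbar}\geq\Lambda_0^{-1}\|u\|^2_{H^1(\gbar)}\quad\text{on }H^1_0(\Mbar,\gbar).
\end{equation}
Otherwise, take $u_k$ of norm one violating this with $\Lambda_0=k$. A subsequence converges weakly, and strongly in $L^2$, to some $u$. This $u$ vanishes outside $\cZ$ and has $G_{\gbar}(u)\leq0$, so $u=0$. Then $\|du_k\|_{L^2}\to0$ along the subsequence, a contradiction. By Sobolev's inequality, \eqref{eqCoercive} implies $\cY_g(\cZ)>0$.

(a) Let $\phi$ be a solution and let $u\in\cF(\cZ)$ have $G_g(u)\leq0$. We may assume $u\geq0$. Take $0\leq\eta_j\in C_c^\infty$ converging to $u$ in $W^{1,2}$, and put $u_j=\min\{\eta_j,u\}$. Since $L\phi=0$ on $\cZ$, we have $G_g(u_j)=\kappa\int\phi^2|d(u_j/\phi)|^2$. Letting $j\to\infty$ shows that $u/\phi$ is constant. As $u$ vanishes on a set of positive measure, $u=0$. The first paragraph now applies.

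(b) By \eqref{eqCoercive}, we can solve $\Lbar u+\Lambda_0\min\{f,1\}u=1$ with $u=1$ on $\partial M$. This function is continuous on $\Mbar$, and positive by the maximum principle. Take $w_0=\omega u$ and use \eqref{eqCov}. The function $sw_0$ is a supersolution as soon as $(s\min u)^{q-1}\geq\Lambda_0$.
\end{proof}

\section{Prescribing non positive scalar curvature}\label{secMain}

A \emph{gauge} is a continuous non-decreasing function $b:[0,\infty)\to[1,\infty)$ with $b(2t)\leq Cb(t)$. For a gauge, $b(t+s)\leq C(1+s)^kb(t)$ for some $k$, and $b(r)$ is comparable to $b(|\log\rho|)$.

\begin{theorem}\label{thmA}
Let $(M,g)$ be asymptotically hyperbolic and $p>n/2$. Let $\hscal\leq0$ satisfy
\begin{equation}\label{eqGrowth}
\|\hscal\|_{L^p(B_1(x))}\leq Cb(r(x))\quad\text{for a gauge $b$ with}\quad\int_0^\infty\frac{dt}{\sqrt{b(t)}}=\infty.
\end{equation}
The following assertions are equivalent:
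\begin{itemize}
\item[(i)] some complete metric conformal to $g$ has scalar curvature $\hscal$;
\item[(ii)] there is a complete supersolution, that is, a complete conformal metric with scalar curvature at least $\hscal$;
\item[(iii)] there is a metric $h=\zeta^{N-2}g$, with $0<\zeta\in W^{2,p}_\loc$ and $\int_M\omega(\zeta+|d\zeta|)<\infty$, such that
\[
J(\zeta)=\int_M\frac{(\scal_h)_-^{(n+2)/4}}{|\hscal|^{(n-2)/4}}\,d\mu^h<\infty;
\]
\item[(iv)] the family $\cS$ is locally uniformly bounded.
\end{itemize}
When they hold, $\cY_g(\cZ)>0$, and $U=\sup\cS$ is the smallest complete solution of \eqref{eqPSC}. It satisfies $U^{N-2}\geq c/b(r)$, and it is the only complete solution $\phi$ with $\phi/U$ bounded. If $\hscal\leq-c\,b(r)$ outside a compact set for some $c>0$, it is the only complete solution.
\end{theorem}

In (iii), the integrand is $0$ where $\scal_h\geq0$ and $+\infty$ where $\scal_h<0=\hscal$. In terms of $\overline\zeta=\zeta/\omega$, the condition on $\zeta$ says that $\overline\zeta/\rho^2$ and $|d\overline\zeta|_{\gbar}/\rho$ are integrable for $\gbar$. This is the sense in which $h=\overline\zeta^{N-2}\gbar$ collapses $\partial M$. Since $\scal_h=\zeta^{-q}L\zeta$ and $d\mu^h=\zeta^Nd\mu^g$,
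\begin{equation}\label{eqJ}
J(\zeta)=\int_M(L\zeta)_-^{q'}(f\zeta)^{1-q'}.
\end{equation}

The Yamabe criterion of \cite{Gicquaud} is recovered under a weaker hypothesis.

\begin{corollary}\label{corB}
There is $\eta_0=\eta_0(M,g)>0$ with the following property. Let $\hscal\in X^{0,p}_0$ be non positive and suppose that, for some $c>0$,
\[
\vol\bigl(\{\hscal>-c\}\cap B_1(x)\bigr)\leq\eta_0\quad\text{for all $x$ outside a compact set}.
\]
Then \textup{(i)} holds if and only if $\cY_g(\cZ)>0$. In that case $U$ lies between two positive constants and is the only bounded complete solution. The hypothesis holds if $\hscal-\scal\in X^{0,p}_\delta$ for some $\delta>0$, and then $U\to1$ at infinity when $\cY_g(\cZ)>0$.
\end{corollary}

By uniqueness, $U$ is the solution of \cite[Theorem 4.1]{Gicquaud} whenever that theorem applies.

We turn to the proof of Theorem \ref{thmA}. The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iv) is Lemma \ref{lmComp}(b). The others require a lower barrier.

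\begin{lemma}\label{lmBarrier}
Assume \eqref{eqGrowth}. There is $c>0$ such that, for all small $\rho_0$ and all $\epsilon$ small enough depending on $\rho_0$, some continuous $v\in\cS$ vanishes on $\{\rho\geq\rho_0\}$ and satisfies $v^{q-1}\geq c/b(r)$ on $\{\rho=\epsilon\}$.
\end{lemma}

\begin{proof}
Set
\[
\theta=\frac{\sqrt\rho}{\sqrt\rho+\sqrt\epsilon},\qquad\Psi(\rho)=(\sqrt\rho+\sqrt\epsilon)^{2-n},\qquad\sigma=\theta^{n-2}=\omega\Psi(\rho).
\]
Then $\rho\Psi'=-\frac{n-2}2\theta\Psi$ and $\rho^2\Psi''\geq\frac{n-2}4\theta\Psi$. By \eqref{eqCov},
\[
L\sigma\leq\bigl(-(n-1)\theta|d\rho|^2_{\gbar}+C\rho\theta+C\rho^2\bigr)\sigma,\qquad|L\omega|\leq C\rho^2\omega,
\]
with $C$ independent of $\epsilon\leq1$. Put $\omega_0=\rho_0^{(n-2)/2}$. The set $\{\sigma>\omega/\omega_0\}$ lies in $\{\rho<\rho_0\}$, and $\theta\geq\sqrt\rho/2$. So for small $\rho_0$,
\begin{equation}\label{eqSigma}
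L(\sigma-\omega/\omega_0)\leq-\theta\sigma\quad\text{on }\{\sigma>\omega/\omega_0\}.
\end{equation}

Define $s>0$ by $s^{q-1}=\alpha/b(|\log\epsilon|)$, with $\alpha$ to be chosen, and let $F=s^{q-1}f\sigma^q$. We have
\[
\theta^3\,b(|\log\rho|)\leq C\,b(|\log\epsilon|).
\]
For $\rho\geq\epsilon$ this follows from monotonicity. For $\rho<\epsilon$ it follows from $\theta^3\leq(\rho/\epsilon)^{3/2}$ and the polynomial growth of $b$. Now $\sigma^{q-1}=\theta^4$, and $\theta$ varies by a bounded factor on unit balls. So the function $z$ given by Lemma \ref{lmCorr} satisfies $z+|Lz-F|\leq C\alpha\theta\sigma$. Fix $\alpha$ with $C\alpha\leq1/2$ and set
\[
v=s(\sigma-\omega/\omega_0-z)_+.
\]
On $\{v>0\}$, \eqref{eqSigma} gives $Lv\leq-sF=-f(s\sigma)^q\leq-fv^q$. Thus $v$ is a subsolution, and $v\leq s\Psi(0)\omega$. On $\{\rho=\epsilon\}$ we have $v\geq s\bigl(2^{1-n}-(\epsilon/\rho_0)^{(n-2)/2}\bigr)\geq2^{-n}s$ for small $\epsilon$.
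\end{proof}

\begin{step}\label{stepPerron}
If \textup{(iv)} holds, then $f\not\equiv0$, $U$ is a solution and $U^{N-2}\geq c/b(r)$. In particular, \textup{(i)} holds and $\cY_g(\cZ)>0$.
\end{step}

\begin{proof}
The family $\cS$ contains a non-zero element. If $f\equiv0$, it contains all its positive multiples, contradicting (iv).

By (E3), the essential supremum $U$ is the limit of an increasing sequence $v_j\in\cS$. Let $B$ be a coordinate ball on which $L$ is coercive, and let $u_j\geq0$ solve the equation on $B$ with the trace of $v_j$. Then $u_j$ is bounded and $u_j\geq v_j$. Replacing $v_j$ by $u_j$ on $B$ gives an element of $\cS$, so $u_j\leq U$. Hence $u_j\to U$ on $B$, and $U$ solves the equation by the interior estimates.

Lemma \ref{lmBarrier} and (E2) give $U>0$ and the lower bound. Since $|dr|\leq1$ and $\int^\infty b^{-1/2}=\infty$, $U$ is complete. Proposition \ref{propYamabe}(a) gives the last claim.
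\end{proof}

\begin{step}
\textup{(iii)} implies \textup{(iv)}.
\end{step}

\begin{proof}
Let $v\in\cS$. Then $\nu=-Lv$ is a Radon measure with $\nu\geq fv^q\,d\mu^g$. Let $\chi_\epsilon$ be a fixed cutoff function of $\rho/\epsilon$, equal to $0$ for $\rho\leq\epsilon$ and to $1$ for $\rho\geq2\epsilon$. Both $|d\chi_\epsilon|$ and $\Delta\chi_\epsilon$ are bounded uniformly in $\epsilon$. As $v\leq C\omega$, the terms containing them below are bounded by $C\int_{\{\rho\leq2\epsilon\}}\omega(\zeta+|d\zeta|)=o(1)$. By Young's inequality and \eqref{eqJ},
\begin{align*}
\int\chi_\epsilon\zeta\,d\nu=-\int v\,L(\chi_\epsilon\zeta)
&\leq\int\chi_\epsilon v(L\zeta)_-+o(1)\\
&\leq\frac1q\int\chi_\epsilon\zeta\,d\nu+\frac1{q'}J(\zeta)+o(1).
\end{align*}
Therefore
\begin{equation}\label{eqDual}
\int_M\zeta fv^q\leq\int_M\zeta\,d\nu\leq J(\zeta)\quad\text{for all }v\in\cS.
\end{equation}
If $f\equiv0$, then $J(\zeta)=0$, so $Lv=0$ for all $v\in\cS$. This is impossible for the barrier of Lemma \ref{lmBarrier}, which is non-zero and vanishes on an open set. So $f\geq c>0$ on some compact set $E$ of positive measure.

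Let $K\supset E$ be compact and let $\Omega\supset K$ be a smooth bounded connected domain. Put $P=-\kappa\Delta+1+\sup|\scal|$, and let $z\in W^{1,2}_0(\Omega)$ solve $Pz=\nu$. Then $z\geq0$. Testing against the Dirichlet solution of $Pu=1$, which is at most $1$, gives $\int_\Omega z\leq\nu(\Omega)$. Since $P(v+z)\geq0$, (E2) yields
\[
\|v\|_{L^1(K)}\leq C\inf_K(v+z)\leq\frac C{\vol(E)}\int_E(v+z).
\]
By \eqref{eqDual}, the right-hand side is bounded independently of $v$. Now (E1) gives (iv).
\end{proof}

\begin{step}
\textup{(iv)} implies \textup{(iii)}.
\end{step}

\begin{proof}
We obtain $\zeta$ from the equation linearized at $U$. Let $V=qfU^{q-1}$ and $P=L+V$, so that $PU=(q-1)fU^q\geq0$. Exhaust $M$ by smooth bounded connected domains $\Omega_j$ with $f\not\equiv0$ on $\Omega_1$, and put $\psi=fU^q\one_{\Omega_1}$. Since $U$ is a positive supersolution of $P$ on $M$, $P$ is coercive on each $W^{1,2}_0(\Omega_j)$. Let $\zeta_j$ solve $P\zeta_j=\psi$ on $\Omega_j$ with zero boundary values. By the maximum principle, $0<\zeta_j\leq\zeta_{j+1}\leq U/(q-1)$. The limit $\zeta$ is a positive solution of $P\zeta=\psi$ in $W^{2,p}_\loc$.

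Let $\sigma=\omega|\log\rho|$. By \eqref{eqCov}, $L\sigma=\omega\bigl(-\kappa|d\rho|^2_{\gbar}+O(\rho)\bigr)$, so $-L\sigma\geq\omega-C\one_K$ for a compact set $K$. By Step \ref{stepPerron} and the polynomial growth of $b$, we have $\sigma\leq C_1U$. For large $\Lambda$, the function $w=\Lambda U-\sigma$ is thus non-negative and
\[
Pw\geq\bigl(\Lambda(q-1)-qC_1\bigr)fU^q-L\sigma\geq fU^q+\omega-C\one_K.
\]
The outer normal derivative of $\zeta_j$ is non positive, so Green's formula gives $\int_{\Omega_j}\zeta_jPw\leq\int\psi w$. Letting $j\to\infty$,
\[
\int_M\zeta\,(fU^q+\omega)\leq\int_M\psi w+C\int_K\zeta<\infty.
\]
Outside $\overline\Omega_1$ we have $L\zeta\leq0$, so (E1) gives $\int_{B_{1/2}(x)}|d\zeta|\leq C\int_{B_1(x)}\zeta$ near infinity. Multiplying by $\omega(x)$ and integrating in $x$ shows that $\int\omega|d\zeta|<\infty$. Finally $(L\zeta)_-\leq V\zeta$ and $(q-1)q'=q$, so $J(\zeta)\leq q^{q'}\int_M\zeta fU^q<\infty$.
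\end{proof}

\begin{step}
The minimality and uniqueness statements hold.
\end{step}

\begin{proof}
By Lemma \ref{lmComp}(b), every complete supersolution is at least $U$. Let $\phi$ be a complete solution with $\phi\leq CU$. Put $t=1/(2C)$ and $w=(1+t)U-t\phi\geq U/2$. Convexity gives $(1+t)U^q\leq w^q+t\phi^q$, so $w$ is a complete supersolution. Hence $w\geq U$, that is, $\phi\leq U$.

If $f\geq c\,b(r)$ near infinity, \eqref{eqKO} gives $\phi^{q-1}\leq C/b(r)$ for every solution, so $\phi/U$ is bounded. This completes the proof of Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Necessity is part of Theorem \ref{thmA}, with $b\equiv1$. For sufficiency, let $E=\{f<c\}$ and $k=2+\sup|\scal|$. Apply Lemma \ref{lmCorr}, with exponent $n$, to $F=k\one_E$, and choose $\eta_0$ with $C_0k\eta_0^{1/n}\leq1$. The function $H=1+z\geq1$ is bounded, and so is $LH$. With $\Lambda=k/c$,
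\begin{equation}\label{eqH}
LH+\Lambda fH\geq1\quad\text{at a.e.\ $x$ such that }\vol(E\cap B_1(x))\leq\eta_0.
\end{equation}
Indeed, at such points $LH\geq1-k+k\one_E$, while $\Lambda fH\geq k$ outside $E$.

If $\cY_g(\cZ)>0$, then by \eqref{eqW0} the function $w=H+tw_0$ satisfies $Lw+(\Lambda+\Lambda_0)fw\geq0$ on $M$ for large $t$. Since $w\geq1$, a large multiple of $w$ is a bounded complete supersolution. Theorem \ref{thmA} gives (i), the bounds on $U$ and its uniqueness.

Suppose that $\hscal-\scal\in X^{0,p}_\delta$ with $\delta>0$. The hypothesis holds with $c=1$ by Chebyshev's inequality. Choose $x_j\to\infty$ with $U(x_j)\to\ell=\limsup_{x\to\infty}U$. In uniform charts centered at $x_j$, a subsequence of the metrics converges in $C^1$. The functions $U$ subconverge to a $C^2$ solution of $-\kappa\Delta u=n(n-1)(u-u^q)$ with maximum $\ell$ at the origin. Thus $\ell\leq1$. The same argument at $\liminf U>0$ shows that $\liminf U\geq1$.
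\end{proof}

We now determine the closed sets for which the Yamabe criterion needs no assumption on the size of $\hscal$ outside them.

\begin{theorem}\label{thmC}
For a closed set $\cZ\subset M$, the following assertions are equivalent:
\begin{itemize}
\item[(a)] every continuous $\hscal\leq0$ with zero set $\cZ$ that satisfies \eqref{eqGrowth} is the scalar curvature of a complete conformal metric;
\item[(b)] the same holds for every smooth bounded $\hscal\leq0$ with zero set $\cZ$;
\item[(c)] $\cY_g(\cZ)>0$ and all connected components of $\cZ$ are compact.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (c) and let $K\subset M$ be compact. A compact component of a locally compact Hausdorff space has a compact open neighborhood. So $K\cap\cZ$ lies in a compact, relatively open subset of $\cZ$. Hence there is an open set $\Omega$ with $K\subset\Omega\Subset M$ and $\partial\Omega\cap\cZ=\emptyset$. By \eqref{eqKO}, all subsolutions are uniformly bounded near $\partial\Omega$. By Lemma \ref{lmComp}(a), they lie below a fixed multiple of $w_0$ on $\Omega$. So (iv) holds, which gives (a).

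Assume (b). Then $\cY_g(\cZ)>0$ by Theorem \ref{thmA}. Suppose that $\cZ$ has a non-compact component $\cZ_1$, and fix $x_0\in\cZ_1$. Let
\[
D_k=\{x\in M:\dist_{\gbar}(x,\cZ\cup\partial M)<1/k\},
\]
and let $D'_k$ be the component of $D_k$ containing $\cZ_1$. The set $\cZ_1$ meets $\{\rho=\epsilon\}$ for all small $\epsilon$. So Lemma \ref{lmBarrier}, applied to $f\equiv1$, gives a function $v_k$ supported in $D_k$ and positive on a closed ball in $D'_k$. If $f\leq\Lambda_k^{1-q}$ on $D_k$, then $\Lambda_kv_k\in\cS$. By Lemmas \ref{lmComp}(b) and \ref{lmProp}, every complete solution then satisfies $\phi(x_0)\geq c_k\Lambda_k$, with $c_k>0$ independent of $f$ and $\Lambda_k$. Choose $\Lambda_k=k/c_k$.

Let $(\chi_i)$ be a locally finite partition of unity on $M\setminus\cZ$ with compact supports. Each support meets only finitely many $D_k$. For $\epsilon_i>0$ decreasing fast enough, $f=\sum\epsilon_i\chi_i$ is smooth, bounded, has zero set $\cZ$, and satisfies $f\leq\Lambda_k^{1-q}$ on every $D_k$. A complete solution would have $\phi(x_0)\geq k$ for all $k$. This contradicts (b).
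\end{proof}

For instance, if $\cZ$ is a geodesic ray, then $\cY_g(\cZ)=+\infty$. Some smooth bounded functions with this zero set can be prescribed, by Corollary \ref{corB}, and others cannot.

\begin{example}
Let $t$ be the signed distance to a hyperplane of $\bH^n$, and let $\hscal=-\one_{\{|t|>R\}}$. Then $\cY_g(\cZ)\geq\cY_g(\bH^n)>0$ for every $R$, but a complete solution exists if and only if
\[
(n-2)\arcsin(\tanh R)<\pi.
\]
To see this, put $\vartheta=\arcsin(\tanh t)$. The solutions of $Lu=0$ that are even functions of $t$ are the multiples of $u_0=(\cos\vartheta)^{(n-2)/2}\cos(\frac{n-2}2\vartheta)$. If $U$ exists, then by minimality it is invariant under the isometries preserving $|t|$. So it is a multiple of $u_0$ on $\cZ$, which forces $u_0>0$ there. Conversely, if $u_0>0$ on $\cZ$, extend it from a slightly larger slab to a smooth positive function of $|t|$ that is constant for large $|t|$. A large multiple of this function is a complete supersolution.
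\end{example}

\section{Optimality of the growth condition}\label{secBorel}

If $\int^\infty b^{-1/2}<\infty$, then \eqref{eqKO} shows that $-b(r)$ is not the scalar curvature of a complete conformal metric, although (ii) holds. One may still hope for another criterion in this range. The next result shows that no Borel one exists.

\begin{theorem}\label{thmD}
Let $n\geq3$ and let $b$ be a gauge. Let $\mathcal R_b\subset C^\infty(\bH^n)$ be the set of functions $\hscal$ with $-b(r)\leq\hscal\leq0$ that are scalar curvatures of complete conformal metrics. Then $\mathcal R_b$ is Borel if $\int^\infty b^{-1/2}=\infty$. Otherwise it is complete analytic, and in particular not Borel.
\end{theorem}

The set $\mathcal R_b$ is always analytic, as the projection of the Borel set of pairs $(\hscal,\phi)$ with $\phi$ a smooth complete solution. Suppose that the integral diverges. By Theorem \ref{thmA} and (E1), a function in the given range fails to lie in $\mathcal R_b$ exactly when, for some $m$ and every $k$, there is $v\in\cS$ with $\int_{\{r<m\}}v>k$. This condition is analytic too, so $\mathcal R_b$ is Borel by Suslin's theorem \cite[Theorem 14.11]{Kechris}.

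From now on, assume $\int^\infty b^{-1/2}<\infty$. Fix a map $\pi:\bN\setminus\{0\}\to\bN$ with $\pi(j)<j$ and with all fibers infinite. We call $\pi(j)$ the parent of $j$; this identifies $\bN$ with the tree of finite sequences of integers. A \emph{tree} is a set $T\subset\bN$ that contains the parents of its elements. The trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}. It therefore suffices to construct smooth functions $0\leq f_T\leq4b(r)$, depending continuously on $T$, such that
\begin{equation}\label{eqGoal}
L\phi+f_T\phi^q=0\text{ has a complete solution}\iff T\text{ has an infinite branch}.
\end{equation}
The factor $4$ is removed by rescaling $\phi$.

The idea is as follows. We make $f_T$ large along a ray, which makes the ray short, except in thin slabs indexed by $T$. A complete solution must be very large in infinitely many slabs. The slabs are joined by a tree of thin tubes on which $f_T$ is very small. The tubes carry large values from a node to its parent, and a parent can only afford finitely many large children.

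\setcounter{step}{0}
\begin{step}
Construction of $f_T$ in terms of parameters $\ell_j$ and $\Lambda_j$.
\end{step}

Use the half-space model $\{(x,y):x\in\mathbb R^{n-1},\,y>0\}$, with base point $(0,1)$. Let $\gamma=\{0\}\times(0,1]$, $\xi=\dist(\cdot,\gamma)$ and $t=-\log y$. The functions $\xi$ and $t$ are $1$-Lipschitz. The distance $d$ from $(x,y)$ to the vertical line over $x'$ is given by $\sinh d=|x-x'|/y$. Put
\[
t_j=1000(j+1),\quad h_j=e^{-t_j},\quad k_j=e^{100}h_j,\quad o_j=(0,h_j),\quad W_j=\{k_je_1\}\times(0,h_j].
\]
Let $P_j$ be the polygonal line in $\{y=h_j\}$ whose successive vertices have $x$-coordinates
\[
h_j\sinh(4)\,e_1,\quad k_je_1,\quad k_je_1+k_je_2,\quad k_{\pi(j)}e_1+k_je_2,\quad k_{\pi(j)}e_1.
\]
For $j=0$ we keep only the first segment. Let $\Gamma=\bigcup_j(P_j\cup W_j)$, a closed subset of $\{\xi\geq4\}$. Comparing heights and using the distance formula, we find:
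\begin{itemize}
\item[(G1)] Any two of the sets $P_j$, $W_k$ are at distance at least $100$, except for the pairs $(P_j,W_j)$ and $(P_j,W_{\pi(j)})$.
\item[(G2)] The point $o_j$ is within $7$ of $P_j$ and within $201$ of the top of $W_j$. It is at distance at least $1000$ from $P_k\cup W_k$ for $k\neq j$. The ball $B_{20}(o_j)$ meets $\Gamma$ only in the first segment of $P_j$.
\end{itemize}

Given $0<\ell_j\leq\delta\leq1/10$ and $\Lambda_j\geq1$, set $\epsilon_j=\Lambda_j^{1-q}$ and
\[
E=\{\dist(\cdot,\Gamma)<\delta\},\qquad S_j=\{\xi<4,\ |t-t_j|<\ell_j\},\qquad Q_j=B_{300}(o_j).
\]
Let $S'_j\subset B_7(o_j)$ be the $\ell_j$-neighborhood of $S_j$. Let $\chi_j$ be a cutoff equal to $1$ on $\overline Q_j$ and supported in $B_{301}(o_j)$. Let $\beta$ be continuous with $1\leq\beta\leq b(r)$, equal to $b(r)$ on $\{\xi\leq1\}$ and to $1$ on $\{\xi\geq2\}$. Define
\[
\Phi=\sum_j\epsilon_j\chi_j+\beta\min\{1,\dist(\cdot,E)\}\prod_j\min\{1,\dist(\cdot,S_j)/\ell_j\}.
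\]
This function is continuous, and positive on the closed set $\{\Phi\geq\delta\}\cup\bigcup_j\overline Q_j$. So there is a smooth $f_0$ with $0\leq f_0\leq\Phi$ everywhere and $f_0\geq\Phi/2$ on that set. Choose smooth functions $0\leq b_j\leq2b(r)$, supported in $\{\xi<2,|t-t_j|<2\}$, with $b_j\geq b(r)$ on $\{\xi\leq1,|t-t_j|\leq1\}$. Set
\[
f_T=f_0+\sum_{j\notin T}b_j.
\]
Then $0\leq f_T\leq4b(r)$, the map $T\mapsto f_T$ is continuous, and:
\begin{itemize}
\item[(F1)] $f_T\leq2$ on $\{\xi\geq2\}$, and $f_T\geq b(r)/2$ on $\{\xi\leq1\}\setminus\bigcup_{j\in T}S'_j$.
\item[(F2)] $f_T\geq\delta/2$ outside $\{\dist(\cdot,\Gamma)<2\delta\}\cup\bigcup_jS'_j$.
\item[(F3)] $f_T\geq\epsilon_j/2$ on $Q_j$, and $f_T\geq\frac12\min\{1,\dist(\cdot,E)\}$ on $Q_j\setminus S'_j$.
\item[(F4)] $f_T\leq\sum_k\epsilon_k\chi_k$ on $E\cup\bigcup_{j\in T}S_j$.
\end{itemize}
The exceptional set in (F2) has volume $O(\delta)$ in every unit ball. We fix $\delta$ so small that this volume is at most $\eta_0$. By \eqref{eqH}, there is then a bounded $H\geq1$ with
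\begin{equation}\label{eqSH}
L(sH)+f_T(sH)^q\geq s\quad\text{for all large }s.
\end{equation}

Let $X_j$ and $Y_j$ be the closed balls of radius $\delta/4$ centered, respectively, at the point of $P_j$ at distance $12$ from $o_j$ and at $(k_je_1,e^{-400}h_j)\in W_j$. For a supersolution $w$, write $m_j=\inf_{X_j}w$ and $\mu_j=\inf_{Y_j}w$.

Let $D_j$ be the $\delta$-neighborhood of the union of $P_j$ with the segments of $W_j$ and $W_{\pi(j)}$ that join $P_j$ to the centers of $Y_j$ and $Y_{\pi(j)}$. It is connected, and $f_T\leq\epsilon_j$ on it by (G2) and (F4). Lemma \ref{lmProp} gives $c_j\in(0,1)$, independent of $T$ and of all $\ell_k,\Lambda_k$, with
\begin{equation}\label{eqTrans}
m_j\geq c_j\min\{\mu_j,\Lambda_j\},\qquad\mu_{\pi(j)}\geq c_j\min\{m_j,\Lambda_j\}.
\end{equation}
For $j=0$, we omit everything involving $\pi(j)$. The set $D_j\cup S_j$ is also connected. So there is $c'_j>0$, depending only on $j$ and $\ell_j$, such that for $j\in T$,
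\begin{equation}\label{eqSlab}
w\geq c'_j\min\{m_j,\Lambda_j\}\quad\text{on }S_j^-=\{\xi\leq7/2,\ |t-t_j|\leq\ell_j/2\}.
\end{equation}

\begin{step}\label{stepOff}
For every $j$ and $\tau>0$ there is $\ell(j,\tau)>0$, independent of $T$ and of all $\ell_k,\Lambda_k$, with the following property. If $\ell_j\leq\ell(j,\tau)$ and $\phi$ is a solution with $m_j\leq\tau$, then
\begin{equation}\label{eqShort}
\phi^{q-1}\leq C/b(r)
\end{equation}
on $\gamma\cap\{|t-t_j|\leq2\}$, where $C$ depends only on $n$ and $b$.
\end{step}

\begin{proof}
We first show that
\begin{equation}\label{eqCarleson}
\phi\leq C_j(1+m_j)\quad\text{on }B_{12}(o_j),
\end{equation}
with $C_j$ independent of $T$ and of the parameters. Let $\mathcal A=B_{14}(o_j)\setminus\overline B_{10}(o_j)$ and $\lambda=\min\{1,|\dist(\cdot,\Gamma)-\delta|\}$.

By (F3), (F4) and \eqref{eqKO}, we have $f_T\phi^{q-1}\leq C$ on $E\cap B_{20}(o_j)$. So the Harnack inequality holds there with a uniform constant. A point of $\mathcal A\cap E$ is joined to $X_j$ by a Harnack chain of $O(1+|\log\lambda|)$ balls, going first straight to $P_j$ and then along it. Hence $\phi\leq Cm_j\lambda^{-k}$ on $\mathcal A\cap E$, for some fixed $k$. At a point $x\in\mathcal A\setminus\overline E$, (F3) gives $f_T\geq\lambda(x)/4$ on $B_{\lambda(x)/2}(x)$. So $\phi^{q-1}\leq C\lambda^{-3}$ there, by \eqref{eqKO}.

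Increasing $k$, we get $\phi\leq C(1+m_j)\lambda^{-k}$ a.e.\ on $\mathcal A$. Near $\mathcal A$, the set $\partial E$ is a smooth tube around a horocycle, so $\lambda^{-1/2}$ is integrable on $\mathcal A$. Thus (E1), with $s=1/(2k)$, bounds $\phi$ by $C(1+m_j)$ on $\partial B_{12}(o_j)$. Comparison with a multiple of $y^{(n-2)/2}$, which is annihilated by $L$, proves \eqref{eqCarleson}.

Now let $x\in\gamma$ with $|t(x)-t_j|\leq2$, and put $\beta_x=\frac12\inf_{B_1(x)}b(r)$. By (F1) and \eqref{eqCarleson},
\[
L\phi+\beta_x\phi^q\leq\beta_x\bigl(C_j(1+\tau)\bigr)^q\one_{S'_j}\quad\text{on }B_1(x).
\]
The operator $L$ is coercive on $B_1(x)$. Let $z\geq0$ be the Dirichlet solution of $Lz=\beta_x(C_j(1+\tau))^q\one_{S'_j}$ on this ball. As $\vol(S'_j)=O(\ell_j)$, we have $z\leq\beta_x^{-1/(q-1)}$ for all such $x$ once $\ell_j$ is small. The function $(\phi-z)_+$ is a subsolution for the constant coefficient $\beta_x$. So \eqref{eqKO} gives \eqref{eqShort} at $x$.
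\end{proof}

We now fix the parameters by induction on $j$. Put $\tau_0=1$ and, for $j\geq1$, $\tau_j=(\Lambda_{\pi(j)}+j)/c_j$. Then choose $\ell_j=\min\{\delta,\ell(j,\tau_j)\}$. Finally choose $\Lambda_j\geq1$ so large that
\begin{equation}\label{eqLambda}
c_j\Lambda_j\geq\tau_j,\qquad\ell_j\,(c'_jc_j\Lambda_j)^{2/(n-2)}\geq1.
\end{equation}
Call $j$ \emph{active} for a supersolution if $m_j\geq\tau_j$. If $j\geq1$ is active and $i=\pi(j)$, then \eqref{eqTrans} and \eqref{eqLambda} give
\begin{equation}\label{eqActive}
\mu_i\geq\Lambda_i+j,\qquad m_i\geq c_i\Lambda_i\geq\tau_i.
\end{equation}

\begin{step}
If there is a complete solution $\phi$, then $T$ has an infinite branch.
\end{step}

\begin{proof}
By Step \ref{stepOff}, (F1) and \eqref{eqKO}, the bound \eqref{eqShort} holds along $\gamma$, except within distance $2$ of the points $o_j$ with $j\in T$ active. The length element of $\phi^{N-2}g$ is $\phi^{(q-1)/2}$, and $\int^\infty b^{-1/2}<\infty$. Since $\gamma$ has infinite length, infinitely many $j\in T$ are active.

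By \eqref{eqActive}, these form a tree. Each node $i$ has finitely many active children, because $\mu_i$ is finite. K\"onig's lemma provides an infinite branch.
\end{proof}

\begin{step}
If $T$ has an infinite branch $j_0=0,j_1,j_2,\dots$, then there is a complete solution.
\end{step}

\begin{proof}
Let $v_0=(1-e^{2-\xi})_+$. On $\{\xi>2\}$, the function $\xi$ is locally $C^{1,1}$ with $\Delta\xi\geq(n-1)\tanh\xi\geq1$, so $\Delta v_0\geq0$. By (F1), $v_0$ is a subsolution.

Let $\psi_k\geq0$ be smooth, equal to $\tau_{j_k}$ on $X_{j_k}$, and supported in the concentric ball of radius $\delta$. Exhaust $\bH^n$ by balls $\Omega_k$ containing $\overline D_j$ for all $j\leq j_k$. By (E4) and \eqref{eqSH}, there is $w_k\geq\max\{v_0,\psi_k\}$ with
\[
Lw_k+f_Tw_k^q=(L\psi_k+f_T\psi_k^q)_+\ \text{ on }\Omega_k,\qquad w_k=v_0\ \text{ on }\partial\Omega_k.
\]
It is a supersolution on $\Omega_k$ for which $j_k$ is active. By \eqref{eqActive},
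\begin{equation}\label{eqOn}
\inf_{X_{j_i}}w_k\geq c_{j_i}\Lambda_{j_i}\quad\text{for }i<k.
\end{equation}
Extended by $v_0$, it is a subsolution outside the support of $\psi_k$.

To bound the $w_k$, fix $i$ and write $j=j_i$. Let $\Gamma^+$ be the union of $W_j$ with all $P_l\cup W_l$ for $l$ a strict descendant of $j$. Let $O_i$ be the $20$-neighborhood of $\Gamma^+$. We claim that $f_T\geq\frac12\min\{\delta,\epsilon_j\}$ within distance $1$ of $\partial O_i$.

Let $x$ be such a point with $f_T(x)<\delta/2$. By (F2), $x$ is within $14$ of some $x'\in\Gamma$. As $19\leq\dist(x,\Gamma^+)\leq21$, the point $x'$ lies outside $\Gamma^+$ but within $35$ of it. By (G1), $x'\in P_j$ and $x'$ is within $35$ of some $x''\in W_j$. Comparing heights, $x''$ is within $35$ of the top of $W_j$. So $\dist(x,o_j)\leq14+35+35+201<300$, and (F3) proves the claim.

For $k>i$, the support of $\psi_k$ is within $\delta$ of $\Gamma^+$. By \eqref{eqKO}, the $w_k$ with $k>i$ are uniformly bounded near $\partial O_i$. Lemma \ref{lmComp}(a) on $\Omega_k\setminus\overline O_i$ then gives $w_k\leq s_iH$ outside $O_i$, with $s_i$ independent of $k$. The sets $O_i\subset\{t\geq t_{j_i}-20\}$ leave every compact set. So a subsequence of $(w_k)$ converges locally uniformly to a solution $\phi\geq v_0$. By \eqref{eqOn} and \eqref{eqSlab}, $\phi\geq c'_jc_j\Lambda_j$ on $S_j^-$ for every $j$ in the branch.

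Consider a divergent path. If $t$ is bounded above along it, it eventually stays in $\{\xi\geq3\}$. There $\phi\geq1-e^{-1}$, so its length is infinite. Otherwise it meets $\{t=t_j\}$ at some point $x$, for every large $j$ in the branch. If $\xi(x)\leq3$, then $B_{\ell_j/2}(x)\subset S_j^-$, and leaving this ball takes length at least $1/2$ by \eqref{eqLambda}. If $\xi(x)>3$, then $\phi\geq1-e^{-1/2}$ on $B_{1/2}(x)$, and leaving this ball also takes a fixed positive length. These balls are disjoint for different $j$, so the length is again infinite.
\end{proof}

This proves \eqref{eqGoal}, and with it Theorem \ref{thmD}.

\section{Solutions to the Lichnerowicz equation}\label{secLich}

Given functions $\tau$ and $A$, the Lichnerowicz equation is
\begin{equation}\label{eqLich}
L\phi+\frac{n-1}n\tau^2\phi^{N-1}=\frac{A^2}{\phi^{N+1}}.
\end{equation}
In \cite[Theorem 5.2]{Gicquaud}, $A$ and $\tau-n$ are required to decay. Theorem \ref{thmA} removes both requirements.

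\begin{theorem}
Let $\tau^2,A^2\in X^{0,p}_0$ with $p>n/2$. Equation \eqref{eqLich} has a complete positive solution if and only if $\hscal=-\frac{n-1}n\tau^2$ satisfies condition \textup{(iii)} of Theorem \ref{thmA}.
\end{theorem}

\begin{proof}
Let $f=\frac{n-1}n\tau^2$. A complete solution of \eqref{eqLich} is a complete supersolution of \eqref{eqPSC}, so (iii) is necessary.

Conversely, assume (iii). Theorem \ref{thmA}, with $b\equiv1$, gives $\cY_g(\cZ)>0$ and a solution $U\geq c>0$ of \eqref{eqPSC}. It is a subsolution of \eqref{eqLich}. Lemma \ref{lmCorr} gives a bounded $z\geq0$ with $Lz\geq A^2-C$. Choose $k>0$ with $-k\,\scal\geq C$ outside a compact set, and then $t>0$ with $t\omega^q-k\,\scal\geq C$ on $M$. By \eqref{eqW0}, the function $w=\Lambda U+z-k+tw_0$ satisfies
\[
Lw\geq A^2-f\,(\Lambda U^q+t\Lambda_0w_0).
\]
For large $\Lambda$ we have $w\geq\Lambda U/2\geq\max\{1,U\}$ and, since $w_0$ is bounded, $w^q\geq\Lambda U^q+t\Lambda_0w_0$. Hence $Lw+fw^q\geq A^2\geq A^2w^{-N-1}$. By (E4), \eqref{eqLich} has a solution between $U$ and $w$. It is complete because $U$ is.
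\end{proof}

\end{document}
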